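# A counting proof of the structure theorem for lean equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen proved that when two finite automata form a lean equilibrium of a repeated game, with strictly enforceable payoffs and complexity measured by normal transitions, their structure can be read off from the actions they play. We derive the whole theorem as the equality case of one chain of three inequalities. The proof is self-contained and uses a single replacement machine. The same count also gives a version for discounted payoffs.

## 1. The theorem

We use the model of Chen [2]. Throughout, $\{i,j\}=\{1,2\}$. Player $i$ has a finite nonempty action set $S_i$ and a payoff function $u_i:S_1\times S_2\to\mathbb R$. His *minmax payoff* is
$$v_i=\min_{a_j\in S_j}\ \max_{a_i\in S_i}u_i(a_1,a_2).$$

A *machine* $M_i$ consists of a finite state set $Q_i$, an initial state $q_i^1$, an output function $\lambda_i:Q_i\to S_i$ and a transition function $\delta_i:Q_i\times S_j\to Q_i$. Two machines generate a *play* $s=s^1s^2\cdots$ of action pairs by
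$$s_i^t=\lambda_i(q_i^t),\qquad q_i^{t+1}=\delta_i(q_i^t,s_j^t).$$
The states and actions are ultimately periodic. Player $i$ receives
$$r_i(s)=\lim_{n\to\infty}\frac1n\sum_{t=1}^n u_i(s^t).$$

A *threat state* of $M_i$ is a state whose transitions all return to itself and whose output holds player $j$ to at most $v_j$. All other states are *normal*. A *normal transition* is a pair $(q,a)\in Q_i\times S_j$ such that both $q$ and $\delta_i(q,a)$ are normal. We write $\|M_i\|$ for the number of normal transitions; Chen writes $\|\delta_i\|$. A *rho-machine* is a machine in which every reachable normal state has exactly one outgoing normal transition.

A pair of machines is a *lean equilibrium* if it is a Nash equilibrium, and replacing either machine $M_i$ by any machine $N_i$ with $\|N_i\|<\|M_i\|$ gives a pair that is not a Nash equilibrium.

Write $s^{\ge t}=s^ts^{t+1}\cdots$. Define equivalence relations on the positive integers by
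$$t\equiv_s t'\iff s^{\ge t}=s^{\ge t'},\qquad t\equiv_i t'\iff q_i^t=q_i^{t'},$$
and let $\equiv_q$ be the intersection of $\equiv_1$ and $\equiv_2$. Let $[t]$ be the $\equiv_s$-class of $t$.

**Theorem 1** (Chen [2, Theorem 6.4]). *Let $(M_1,M_2)$ be a lean equilibrium whose payoff $w$ is strictly enforceable, that is, $w_1>v_1$ and $w_2>v_2$. Then $\equiv_s$, $\equiv_q$, $\equiv_1$ and $\equiv_2$ coincide. Each $M_j$ is a rho-machine with exactly one played state $q_j([t])$ for each class $[t]$. This state is played at all times in $[t]$, and*
$$\delta_j\big(q_j([t]),\,s_i^t\big)=q_j([t+1])\qquad(t\ge1).\tag{1}$$

## 2. Previous work and what is new

The only earlier proof I know is Chen's. It rests on three lemmas, each of which builds a different replacement machine and checks that Nash equilibrium is preserved.

- Lemma 6.1 of [2] shows that the two machines leave their transient states at the same time. It analyses the last occurrences of states, splices out part of the play and reroutes transitions.
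- Lemma 6.2 shows that if $\equiv_i$ refines $\equiv_s$, then the two are equal. It merges two states, proves by induction that the play is unchanged, and lifts cycles of the merged machine to the original one.
- Lemma 6.3 equates the numbers of played states and normal transitions. It uses a reply that follows a well-chosen simple cycle of the opponent's machine.

The theorem is then assembled by comparing the tail and cycle lengths of the two machines.

**The new proof needs neither of the first two arguments, nor the comparison of tails and cycles.** We keep Chen's choice of cycle, and justify it in full. But we take the states of the reply to be the *distinct suffixes of the play it is meant to produce*. This inserts one extra term into the count, and equality at that term identifies each machine's played states with the suffixes of $s$. The two machines are then synchronized because each is synchronized with $s$.

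The other ingredients are classical. Bounding a best reply by the size of the opponent's machine and then exchanging the players is due to Abreu and Rubinstein [1]. Using continuations as states is the Myhill–Nerode idea, applied to repeated games by Kalai and Stanford [3]. No result of these papers is assumed.

Section 3 contains the entire proof. Section 4 gives an extension to discounted payoffs, which is not in [2] and which I have not seen elsewhere.

## 3. Proof of Theorem 1

**Lassos.** View $M_j$ as a directed multigraph. For each state $q$ and each $a\in S_i$ there is an edge from $q$ to $\delta_j(q,a)$, labelled by the action pair in which $j$ plays $\lambda_j(q)$ and $i$ plays $a$. A *run* is an infinite walk from the initial state, and its *word* is its sequence of labels. The *equilibrium run* visits $q_j^1,q_j^2,\dots$ and has word $s$.

A *lasso* $L$ is a simple cycle together with a simple path from the initial state that meets the cycle only in its last vertex. The path may have length zero. Each vertex of $L$ has exactly one outgoing edge in $L$. So $L$ contains exactly one run, and it has the same number $|L|$ of vertices and of edges.

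**The reply.** An ultimately periodic sequence $x$ of action pairs has a finite set of suffixes $\operatorname{Suf}(x)=\{x^{\ge t}:t\ge1\}$. Let $T_i(x)$ be the machine for player $i$ whose states are these suffixes and one threat state. It starts at $x$. In state $y=y^1y^2\cdots$ it outputs $y_i^1$. It then moves to $y^{\ge2}$ if the opponent plays $y_j^1$, and to the threat state otherwise. By construction:

- **(T1)** If $x$ is the word of a run of $M_j$, then $T_i(x)$ and $M_j$ generate the play $x$.
- **(T2)** Against $T_i(x)$, any machine of player $j$ either generates $x$ or triggers the threat state and earns at most $v_j$.
- **(T3)** $\|T_i(x)\|\le|\operatorname{Suf}(x)|$, since each suffix has at most one outgoing normal transition.

**Step 1: choose a lasso.** Fix $j$. The equilibrium run of $M_j$ eventually repeats a closed walk with mean payoff $w$. Cut this closed walk at repeated vertices into simple cycles. Then $w$ is an average, with positive weights, of the mean payoffs of these cycles.

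Each cycle extends to a lasso by a shortest path from the initial state, so by (T1) player $i$ can obtain its mean payoff against $M_j$. As $M_i$ is a best reply, none of the cycles pays $i$ more than $w_i$. Hence all of them pay $i$ exactly $w_i$. At least one of them pays $j$ at least $w_j$. Let $L$ be its lasso, and let $x$ be the word of the run of $L$. We have two facts.

**(A)** *The machines $T_i(x)$ and $M_j$ form a Nash equilibrium.* By (T1) they generate $x$. Player $i$ earns $w_i$, the most he can earn against $M_j$. Player $j$ earns at least $w_j>v_j$, so by (T2) he cannot improve.

**(B)** *The run of $L$ and the equilibrium run use only normal transitions.* Both pay player $i$ exactly $w_i>v_i$, whereas a run that enters a threat state pays him at most $v_i$.

**Step 2: count.** We claim that
$$\boxed{\ \|M_i\|\ \le\ |\operatorname{Suf}(x)|\ \le\ |L|\ \le\ \|M_j\|.\ }\tag{2}$$
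By (A) and leanness, $\|M_i\|\le\|T_i(x)\|$, so (T3) gives the first inequality. For the second, let $\varphi$ send each vertex of $L$ to the label sequence read along $L$ from that vertex; this map is onto $\operatorname{Suf}(x)$. The third holds because, by (B), every edge of $L$ is a normal transition.

Exchanging the players gives $\|M_j\|\le\|M_i\|$. So equality holds throughout (2), for both values of $j$.

**Step 3: read off the equalities.** Since $|L|=\|M_j\|$, the edges of $L$ are all the normal transitions of $M_j$. Threat states cannot be left, so a walk from the initial state to a normal state uses only normal transitions and thus stays in $L$. Hence $M_j$ is a rho-machine. By (B), the equilibrium run also stays in $L$, so it is the run of $L$. Therefore $x=s$, the vertices of $L$ are the played states, and $\varphi(q_j^t)=s^{\ge t}$.

Since $|\operatorname{Suf}(x)|=|L|$, the surjection $\varphi$ is a bijection. Thus
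$$q_j^t=q_j^{t'}\iff s^{\ge t}=s^{\ge t'}.$$
So $\equiv_1$ and $\equiv_2$ both equal $\equiv_s$, and so does their intersection $\equiv_q$. The assignment $q_j([t]):=q_j^t$ is therefore a well-defined bijection from classes to played states, and (1) is the rule $\delta_j(q_j^t,s_i^t)=q_j^{t+1}$. ∎

## 4. An extension to discounted payoffs

The splicing in Chen's Lemma 6.1 relies on the fact that deleting finitely many periods does not change the payoff. Steps 2 and 3 above use only leanness, (A) and (B), so they apply to other payoff criteria as well.

**Theorem 2.** *Let $0<\beta_1,\beta_2<1$, and replace the payoffs by*
$$r_i(s)=(1-\beta_i)\sum_{t\ge1}\beta_i^{t-1}u_i(s^t).$$
*If $(M_1,M_2)$ is a lean equilibrium in which no threat state is played, then all the conclusions of Theorem 1 hold.*

**Proof.** We first recall the standard dynamic programming argument. Take a finite directed multigraph with an outgoing edge at every vertex, edge rewards $g$ and a discount factor $\beta$. Let $V(q)$ be the supremum of the discounted values of infinite walks from $q$. Splitting off the first edge gives
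$$V(q)=\max_{e:\,q\to q'}\big[(1-\beta)g(e)+\beta V(q')\big].$$
Call an edge *tight* if it attains this maximum. By telescoping, the amount by which a walk from $q$ falls short of $V(q)$ is the discounted sum of the nonnegative gaps of its edges. So a walk is optimal exactly when all its edges are tight. Choosing one tight edge at each vertex gives an optimal lasso from any initial vertex.

Let $w$ be the equilibrium payoff. Apply the above to $M_j$ with $u_i$ and $\beta_i$. By (T1), player $i$ can follow an optimal lasso, so the equilibrium run is optimal for him. Let $H$ be the subgraph formed by the edges of that run. These edges are all tight, so every run in $H$ pays $i$ exactly $w_i$.

Now apply it to $H$ with $u_j$ and $\beta_j$. Let $W$ be the value function, $L$ an optimal lasso from $q_j^1$, and $x$ the word of its run. No threat state is played, so (B) holds. Also $r_i(x)=w_i$, so $T_i(x)$ is a best reply to $M_j$.

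To prove (A), it remains to show that $j$ cannot improve against $T_i(x)$. Suppose he first departs from $x$ when $L$ prescribes the edge $e$ out of the vertex $q$. Let $m$ be his best one-period payoff against the action of $i$ on $e$. From that period on, conforming is worth $W(q)$, while departing is worth at most
$$D=(1-\beta_j)m+\beta_jv_j.$$

The equilibrium run uses $e$ at some time $t$. Against $M_i$, player $j$ could follow $s$ before time $t$ and from then on play a one-period best reply to each output of $M_i$. A finite machine can do this by counting to $t$ and then simulating $M_i$. It earns $m$ at time $t$ and at least $v_j$ in each later period. Since $M_j$ is a best reply to $M_i$,
$$D\le r_j(s^{\ge t})\le W(q).$$
The second inequality holds because $s^{\ge t}$ labels a walk in $H$ from $q$. This proves (A), and Steps 2 and 3 apply unchanged. ∎
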